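# Nonexistence of isoperimetric sets in Ricci-flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge4$ we construct a complete Ricci-flat manifold of bounded geometry with no isoperimetric set of any volume. Its volume growth can be taken as close to Euclidean as desired. For $d\ge6$ we construct a Ricci-flat manifold with Euclidean volume growth in which isoperimetric sets exist above a threshold volume and do not exist below it. In the opposite direction, we prove that every hyperkähler manifold with Euclidean volume growth has isoperimetric sets of all large volumes.

## 1. Introduction

Antonelli and Glaudo [AG24] discovered that a noncollapsed manifold of positive curvature may have no isoperimetric sets of small volume. Their construction bends a convex set by hand, and its curvature is unbounded. We show that existence also fails for solutions of the Einstein equation, which admit no local modification.

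**Theorem 1.1.** *Let $d\ge4$, and let $a(r)>0$ tend to $0$ as $r\to\infty$. There is a complete Ricci-flat $d$-manifold $M$, hyperkähler if $4\mid d$, with the following properties.*

1. *The curvature and each of its covariant derivatives are bounded, and the injectivity radius is bounded below.*
2. *For some $o\in M$ and all large $r$, we have $|B_r(o)|\ge a(r)r^d$.*
3. *$M$ has no isoperimetric set of any volume.*

**Theorem 1.2.** *For every $d\ge6$ there is a complete Ricci-flat $d$-manifold with Euclidean volume growth that has no isoperimetric set of volume $v<1$, and has one of each volume $v>1$. For $d=6$ it is the affine threefold $\{xyz=w^2+1\}$ with a Calabi–Yau metric.*

**Theorem 1.3.** *Every complete hyperkähler manifold with Euclidean volume growth has isoperimetric sets of all sufficiently large volumes.*

Thus, for hyperkähler manifolds, Euclidean volume growth is exactly the growth condition that guarantees existence for large volumes. The dimension in Theorem 1.1 cannot be lowered, since Ricci-flat manifolds of dimension at most three are flat.

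Theorem 1.2 is false for $d=4$. In that dimension a Ricci-flat manifold with Euclidean volume growth is asymptotically locally Euclidean [CN15], so [MN16] gives existence for every volume. We do not settle Theorem 1.2 for $d=5$, and we do not know whether Theorem 1.3 extends to all Ricci-flat manifolds.

### 1.1. Earlier results

Existence holds for every volume on nonnegatively curved surfaces [Rit01], and under $\mathrm{Ric}\ge0$ when all limits at infinity are Euclidean [MN16]. Under Euclidean volume growth, it holds for large volumes in convex bodies [LRV22] and under nonnegative sectional curvature [ABFP22].

For $\mathrm{Ric}\ge0$, the large-volume theorem of [ABFP22] requires that, once Euclidean factors are removed, no asymptotic cone contains a line. This can fail [KW90], even for Calabi–Yau metrics [Li19, CR21, Sze19].

Questions 7 and 8 of [Ant25] ask whether Euclidean volume growth with $\mathrm{Ric}\ge0$, or noncollapsing with nonnegative sectional curvature, forces existence. Our theorems address these questions for Ricci-flat metrics. We know of no earlier noncollapsed Ricci-flat manifold on which existence fails even for one volume.

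### 1.2. Strategy and structure of the paper

Section 2 shows that an isoperimetric set in a nonflat Ricci-flat manifold can be improved by moving it to a slightly contracted copy of its surroundings. In Section 3 we build a manifold containing such copies of all its bounded regions. It belongs to the family of Anderson, Kronheimer and LeBrun [AKL89], whose volume growth was studied in [Hat11].

Section 4 realizes the mechanism of [AG24], an edge that becomes sharp only at infinity, by Eguchi–Hanson necks that shrink along a ray. Calabi–Yau metrics with necks of varying size appear in [Li19, CR21, Sze19, CCR], and smoothings of $\mathbb C^3/\mathbb Z_2^2$ are discussed in [Joy00]. We claim no priority for the mere existence of a metric on our threefold. We construct one because we need a precise estimate for it.

Section 5 proves a splitting theorem for hyperkähler manifolds. The main theorems are deduced in Section 6.

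## 2. Preliminaries

### 2.1. Notation and known results

The isoperimetric profile is $I_M(v)=\inf\{\operatorname{Per}(E):|E|=v\}$, and an *isoperimetric set* is a minimizer. We call $M$ *noncollapsed* if $\inf_p|B_1(p)|>0$.

Let $b_d$ be the volume of the Euclidean unit ball, and put $\mathrm{AVR}(M)=\lim_{r\to\infty}|B_r(o)|/(b_dr^d)$. *Euclidean volume growth* means $\mathrm{AVR}(M)>0$. A *limit at infinity* is a pointed Gromov–Hausdorff limit of $(M,p_i)$ with $p_i$ diverging.

**Proposition 2.1.** *Let $M^d$ be complete, noncompact and noncollapsed, with $\mathrm{Ric}\ge0$.*

* *(a) Isoperimetric sets are bounded. Their boundaries are smooth with constant mean curvature outside a closed set of dimension at most $d-8$. A boundary point touched by a ball from one side is regular* [Mor03, APP22].
* *(b) The function $I_M^{d/(d-1)}$ is concave, and $I_M\le I_{M'}$ for every limit at infinity $M'$. If $I_M(v)$ is not attained in $M$, then it equals $I_{M'}(v)$ and is attained in $M'$, for some such $M'$* [ANP22, APPSa].
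* *(c) If $\mathrm{AVR}(M)>0$, then $I_M(v)\ge d\,(b_d\,\mathrm{AVR}(M))^{1/d}v^{(d-1)/d}$, and the ratio of the two sides tends to $1$ as $v\to\infty$. The same formula gives the exact profile of a conical limit at infinity. Isoperimetric sets satisfy $\operatorname{diam}E\le C|E|^{1/d}$* [Bre23, APPSb].
* *(d) Suppose $\mathrm{AVR}(M)>0$ and $M=\mathbb R^k\times N$, where no asymptotic cone of $N$ contains a line. Then isoperimetric sets exist for all large volumes* [ABFP22].

Let $E$ be isoperimetric with mean curvature $H$. Deforming it near a regular boundary point gives sets $E_s$, for small $|s|$, with
$$|E_s|=|E|+s,\qquad \operatorname{Per}(E_s)=\operatorname{Per}(E)+Hs+O(s^2).\tag{2.1}$$

### 2.2. A criterion for nonexistence

In this subsection $M^d$ is complete, noncompact, noncollapsed, Ricci-flat and not flat. The first lemma is the Heintze–Karcher inequality with its equality case.

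**Lemma 2.2.** *Every isoperimetric set $E\subset M$ satisfies $d\,H|E|<(d-1)\operatorname{Per}(E)$.*

*Proof.* We may assume $H>0$. Put $\varrho=(d-1)/H$. By Proposition 2.1(a), the inward normal geodesics from the regular part of $\partial E$ cover $E$. Up to the cut distance, their Jacobian at time $t$ is at most $(1-t/\varrho)^{d-1}$. Hence $|E|\le\varrho\operatorname{Per}(E)/d$.

Suppose equality holds. Equality in the Riccati comparison shows that the regular boundary is umbilic, and that $\mathrm{Rm}(\cdot,\dot\gamma)\dot\gamma=0$ for $0\le t\le\varrho$ along each of these geodesics $\gamma$. So a small piece of the regular boundary focuses to one point $p$ at time $\varrho$, and $\exp_p$ is a local isometry on an open truncated cone. Thus $M$ is flat on an open set. Einstein metrics are real analytic, so $M$ is flat, a contradiction. ∎

**Lemma 2.3.** *Let $\delta_i\downarrow0$. Suppose that for every bounded open $U\subset M$ and all large $i$ there is an embedding $F_i:U\to M$ that multiplies the lengths of all curves by $1-\delta_i+o(\delta_i)$, uniformly. Then $M$ has no isoperimetric set.*

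*Proof.* Suppose $E$ is isoperimetric, with volume $v$ and perimeter $P$. Choose $U$ containing the closures of the sets in (2.1). Then
$$|F_i(E_s)|=(1-d\delta_i+o(\delta_i))(v+s).$$
By continuity this equals $v$ for some $s_i=dv\delta_i+o(\delta_i)$. For this value,
$$\operatorname{Per}(F_i(E_{s_i}))=P+\delta_i\big(dHv-(d-1)P\big)+o(\delta_i).$$
By Lemma 2.2 this is less than $P$ for large $i$, a contradiction. ∎

No uniformity in $v$ is required. This is why a single manifold can exclude all volumes.

## 3. The four-dimensional construction

### 3.1. Presentation of the construction

Let $S\subset\mathbb R^3$ be a nonempty discrete set for which
$$V(x)=\sum_{p\in S}\frac1{2|x-p|}$$
converges off $S$. Over $\mathbb R^3\setminus S$ take the circle bundle with fibres of period $2\pi$ and a connection $\vartheta$ satisfying $d\vartheta=*dV$. The Gibbons–Hawking metric
$$g=V|dx|^2+V^{-1}\vartheta^2$$
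extends smoothly when one point is added over each $p\in S$. The result is a hyperkähler manifold $\pi:M_S\to\mathbb R^3$ [AKL89]. It is complete, because $V\ge1/(2|x-p|)$ for any fixed $p\in S$.

Choose numbers with $L_0\ge16$ and $L_{i+1}\ge16L_i$, and put $\mu_i=1-4^{-i-1}$. Define
$$S_0=\{0\},\qquad S_{i+1}=S_i\cup(L_ie_1+\mu_iS_i),\qquad S=\bigcup_iS_i.$$
The set $S_i$ has $2^i$ points, all in the segment $[0,L_i/15]\,e_1$. Also $\prod_i\mu_i\ge2/3$.

By induction, for each $p\in S$ the remaining points fall into groups indexed by $j\ge0$. The $j$-th group has $2^j$ points, each at distance at least $\frac23\cdot\frac{14}{15}L_j\ge L_j/2$ from $p$. Therefore the points of $S$ are $8$-separated and $\sum_{p'\ne p}|p-p'|^{-1}\le1$.

If $p$ is a nearest point of $S$ to $x$, then $|x-p'|\ge|p-p'|/2$ for all $p'\in S$. Hence
$$0\le V(x)-\frac1{2|x-p|}\le1.\tag{3.1}$$

### 3.2. Properties of $M_S$

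**Lemma 3.1.** *The manifold $M_S$ is not flat and satisfies Theorem 1.1(1). If $o=\pi^{-1}(0)$, then $|B_r(o)|\ge4^{-i-2}r^4$ for $r\le\sqrt{L_i}$.*

*Proof.* On $B_1(p)$, for $p\in S$, the difference in (3.1) is harmonic and uniformly bounded. Its derivatives are therefore uniformly bounded on $B_{1/2}(p)$. This gives uniform smooth bounds for $g$ in the Hopf coordinates around $\pi^{-1}(p)$.

Next let $\ell=\operatorname{dist}(x_0,S)\ge1/4$ and $V_0=V(x_0)$, so that $1/(2\ell)\le V_0\le3$. The function $\tilde V(y)=V(x_0+\ell y)/V_0$ is positive and harmonic on the unit ball, with $\tilde V(0)=1$. Over $\{|y|<1/2\}$ we can write
$$g=V_0\ell^2\big(\tilde V|dy|^2+\tilde V^{-1}(d\tau+\alpha)^2\big),\qquad d\alpha=*d\tilde V,$$
with uniform smooth bounds on $\tilde V^{\pm1}$ and $\alpha$. The scale $\ell\sqrt{V_0}$ and the fibre length $2\pi V_0^{-1/2}$ are both bounded below. This proves Theorem 1.1(1).

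The segment between two consecutive points of $S$ lifts to a sphere of self-intersection $\pm2$. So $M_S$ is not aspherical, and hence not flat.

Finally, let $x_1\le0$ and $|x|\le L_i$. Then $|x-p|\ge\max(|x|,|p|)$ for all $p\in S$, so
$$V(x)\le\frac{2^{i-1}}{|x|}+\sum_{j\ge i}\frac{2^{j-1}}{L_j}\le\frac{2^{i+1}}{|x|}.$$
Lifting radial segments shows that the preimage of the half-ball $\{x_1\le0,\ |x|<\varrho\}$, for $\varrho\le L_i$, lies in $B_r(o)$ with $r^2=2^{i+3}\varrho$. Its volume is $2\pi\int V\ge\pi^2\varrho^2$, which gives the claim. ∎

**Proposition 3.2.** *The manifold $M_S$ satisfies the hypothesis of Lemma 2.3 with $1-\delta_i=\sqrt{\mu_i}$.*

*Proof.* Fix $\varrho>0$. Under the map $x\mapsto L_ie_1+\mu_ix$, the metric $g$ pulls back to $\mu_i$ times the Gibbons–Hawking metric $g_i$ of
$$V_i(x)=\mu_iV(L_ie_1+\mu_ix).$$
Both $V$ and $V_i$ contain the terms with poles in $S_i$. For large $i$, the remaining terms of each sum are harmonic on $B_{2\varrho}$ and bounded there by $C\sum_{j\ge i}2^j/L_j\le C8^{-i}$. Thus $W_i=V_i-V$ is harmonic on $B_{2\varrho}$, and $|W_i|\le C8^{-i}$.

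On $B_\varrho$ choose a smooth one-form $\alpha_i$ with $d\alpha_i=*dW_i$ and $|\alpha_i|\le C_\varrho8^{-i}$. Since $B_\varrho\setminus S$ is simply connected, we can identify the two circle bundles so that
$$g_i=(V+W_i)|dx|^2+(V+W_i)^{-1}(\vartheta+\alpha_i)^2.$$
As $V\ge1/(2\varrho)$ on $B_\varrho$, we get $g_i=(1+O(8^{-i}))g$. The identification extends continuously over the finitely many poles, with the same distortion of lengths.

We obtain embeddings of $\pi^{-1}(B_\varrho)$ into $M_S$ that multiply lengths by $\sqrt{\mu_i}\,(1+O(8^{-i}))$. Since $\delta_i\asymp4^{-i}$, the error is $o(\delta_i)$. ∎

## 4. The six-dimensional construction

On a complex manifold with a nowhere vanishing holomorphic volume form $\Omega$, write $\mathrm{MA}(\psi)=\det(\psi_{j\bar k})$ in local coordinates where $\Omega$ is standard. A strictly plurisubharmonic function $\psi$ defines a Kähler metric $g_\psi$, normalized so that $\sum|z_j|^2$ gives the Euclidean metric. This metric is Ricci-flat if $\mathrm{MA}(\psi)=1$. We write $\Delta u=\psi^{j\bar k}u_{j\bar k}$ and $|\partial u|^2=\psi^{j\bar k}u_ju_{\bar k}$.

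### 4.1. The model metric

The Eguchi–Hanson space is $Q=\{YZ=w^2+1\}$, with
$$\Omega_Q=\frac{dY\wedge dw}{2Y},\qquad \phi=(|Y|^2+|Z|^2+2|w|^2+2)^{1/2}\ge2.$$
Its metric $g_Q=g_\phi$ is asymptotic to $\mathbb C^2/\mathbb Z_2$, with $\phi$ asymptotic to the squared radius and $|\nabla^k\phi|\le C_k\phi^{1-k/2}$. Moreover,
$$\mathrm{MA}(\phi)=1,\qquad|\partial\phi|^2=\phi-\frac4\phi,\qquad\Delta\log(\phi+2)=\frac1\phi.\tag{4.1}$$

By the $SO(3)$ symmetry it suffices to check (4.1) at $w=0$. Use the coordinates $(\sigma,w)$ with $Y=\sqrt{1+w^2}\,e^\sigma$. At $w=0$ one finds
$$\phi=2\cosh\operatorname{Re}\sigma,\quad \phi_{\sigma\bar\sigma}=\phi/4,\quad \phi_{w\bar w}=1/\phi,\quad \phi_{\sigma\bar w}=0,\quad \Omega_Q=\tfrac12d\sigma\wedge dw,$$
and (4.1) follows.

Now let
$$X=\{xyz=w^2+1\}\subset\mathbb C^4,\qquad\Omega=\frac{dx\wedge dy\wedge dw}{4xy},\qquad R=(|x|+|y|+|z|)^{1/2}.$$
The threefold $X$ is smooth. The form $\Omega$ extends without zeros and is invariant up to sign under permutations of $x,y,z$. The function $R$ is proper. All asymptotic estimates below are as $R\to\infty$.

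The set $U_x=\{\max(|y|,|z|)<2|x|\}$ and its images $U_y,U_z$ under permutations cover $\{R>0\}$. On $U_x$ put
$$\zeta=\sqrt x,\qquad r=|\zeta|,\qquad q=(\zeta y,\zeta z,w)\in Q.$$
The choice of square root will not matter. We have $\Omega=\zeta^{-1}d\zeta\wedge\Omega_Q$, $r\asymp R$, and $\phi(q)\le Cr^3$. Define
$$\psi_0=r^2+\frac{\phi}{r}=|x|+\Big(|y|^2+|z|^2+\frac{2|w|^2+2}{|x|}\Big)^{1/2}.$$

With $t=\log\zeta$, the complex Hessian of $\psi_0$ has entries $r^2+\phi/(4r)$, $-\phi_{\bar k}/(2r)$ and $\phi_{j\bar k}/r$. Let $\nabla\phi=\phi^{j\bar k}\phi_{\bar k}\partial_j$. Completing the square and using (4.1) gives
$$g_0:=g_{\psi_0}=\Big(1+\frac1{r^3\phi}\Big)|d\zeta|^2+\frac1r\Big|dq-\frac{d\zeta}{2\zeta}\nabla\phi\Big|_Q^2,\qquad\mathrm{MA}(\psi_0)=1+\frac1{r^3\phi}.\tag{4.2}$$

The fibres of $\zeta$ are thus Eguchi–Hanson spaces of size $r^{-1/2}$. Where $r\asymp r_0$, the metric $g_0$ is uniformly equivalent to the product $|d\zeta|^2+g_Q/r_0$. Their ratio tends to $1$ if $r/r_0\to1$ and $\phi/r^3\to0$.

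The vector $T=\partial_t+\frac12\nabla\phi$ is orthogonal to the fibres, with $|T|^2=r^2+1/(r\phi)$ and $T\psi_0=r^2-2/(r\phi)$. Hence $|\partial\psi_0|^2\le\psi_0$ for large $r$.

Away from the necks the metric is almost flat. Suppose $|y|\ge\delta R^2$ for a fixed $\delta>0$, and use the coordinates $z_1=\sqrt x$, $z_2=\sqrt y$, $z_3=w/(z_1z_2)$. Substituting $z=z_3^2+(z_1z_2)^{-2}$ gives
$$\psi_0=|z_1|^2+|z_2|^2+|z_3|^2+O(R^{-4}),\tag{4.3}$$
and each derivative of the error gains a factor $R^{-1}$.

**Lemma 4.1.** *There is a smooth strictly plurisubharmonic function $\psi\ge1$ on $X$ such that*
$$\psi=(1+o(1))R^2,\qquad|\partial\psi|^2\le(1+o(1))\psi,\qquad g_\psi=(1+O(R^{-3}))g_0\ \text{ on }U_x,$$
*and similarly on $U_y$ and $U_z$. On all of $X$, it satisfies $|\partial\psi|^2\le\frac{11}{10}\psi$ and $|\log\mathrm{MA}(\psi)|\le C\psi^{-5/2}$.*

*Proof.* Put $\eta=-r^{-4}\log(\phi+2)$ and $\psi_x=\psi_0+\eta$. In a $g_0$-unitary frame adapted to the fibres, $\partial\bar\partial\eta$ has the following components:

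* the fibre block is $O(R^{-3})$, with trace $-1/(r^3\phi)$ by (4.1);
* the mixed entries are $O(R^{-9/2})$;
* the entry along $T$ is $O(R^{-6}\log R)$.

By (4.2), it follows that $\mathrm{MA}(\psi_x)=1+O(R^{-6}\log R)$.

Define $\psi_y$ and $\psi_z$ by symmetry. By (4.3), on the overlaps these functions differ by $O(R^{-4}\log R)$, with the corresponding derivative bounds. Glue them using a partition of unity that is smooth and homogeneous of degree zero in $(x,y,z)$. This changes their complex Hessians by $O(R^{-6}\log R)$, so the glued function satisfies all the estimates outside a compact set.

To extend it, take a regularized maximum with a large multiple of $\log(1+|x|^2+|y|^2+|z|^2+|w|^2)$. Finally, add a large constant to obtain the global bounds. ∎

### 4.2. The Ricci-flat metric

**Proposition 4.2.** *There is a complete Ricci-flat Kähler metric $g$ on $X$ such that $g=(1+O(R^{-2}))g_0$ on $U_x$, and similarly on $U_y$ and $U_z$.*

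*Proof.* Write $f=\log\mathrm{MA}(\psi)$, and take traces with respect to $g_\psi$.

**Barriers.** For large $\Lambda$, define $G$ by
$$G'(s)=(1+\Lambda s^{-5/2})^{1/3},\qquad G(s)-s\to0\ \text{ as }s\to\infty.$$
Then $G(s)=s-O(s^{-3/2})$ and $G(s)\le s$. Since $G''<0$ and $|\partial\psi|^2\le\frac{11}{10}\psi$,
$$\frac{\mathrm{MA}(G(\psi))}{\mathrm{MA}(\psi)}=(G')^3+\tfrac13\big((G')^3\big)'|\partial\psi|^2\ge1+\frac\Lambda{12}\psi^{-5/2}\ge e^{-f}.$$
Two eigenvalues of the complex Hessian of $G(\psi)$ equal $G'>0$, so all three are positive. Thus $G(\psi)$ is a strictly plurisubharmonic subsolution.

On a compact Hermitian manifold with boundary, the Dirichlet problem for the Monge–Ampère equation with smooth positive right-hand side has a smooth solution whenever it has such a subsolution [GL10, Theorem 1.1]. For each large regular value $\tau$ of $\psi$, we obtain a strictly plurisubharmonic $u_\tau$ on $\{\psi\le\tau\}$ with
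$$\mathrm{MA}(u_\tau)=1,\qquad u_\tau=G(\psi)\ \text{ on the boundary}.$$
By comparison, $u_\tau\ge G(\psi)$.

The arithmetic–geometric mean inequality gives $\Delta u_\tau\ge3e^{-f/3}\ge3-f$. On the other hand,
$$\Delta(\psi+\Lambda\psi^{-3/2})\le3-\tfrac38\Lambda\psi^{-5/2}\le3-f.$$
The maximum principle gives $u_\tau\le\psi+\Lambda\psi^{-3/2}$. Therefore, uniformly in $\tau$,
$$|u_\tau-\psi|\le C\psi^{-3/2}.\tag{4.4}$$

**Estimates for large $R$.** Around a point where $R$ has the large value $R_0$, there is a holomorphic chart of unit size with the following properties. The metric $R_0g_\psi$ is uniformly equivalent to the Euclidean one and has bounded derivatives, and $\|f\|_{C^k}\le C_kR_0^{-2}$. On the overlaps this follows from (4.3). Elsewhere it follows from (4.2), using the coordinate $R_0^{3/2}(t-t_0)$ and a chart of uniform size on $Q$.

Assume that $\psi\le\tau/2$ at the point. Let $h$ be the matrix of $R_0g_\psi$ in the chart. The function $v=R_0(u_\tau-\psi)$ is $O(R_0^{-2})$ by (4.4), and it solves
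$$\det(h_{j\bar k}+v_{j\bar k})=e^{-f}\det(h_{j\bar k}).$$
By the implicit function theorem, this equation also has a solution $v_0$, on a slightly smaller ball, that is $O(R_0^{-2})$ in $C^{4,\alpha}$.

We use Savin's theorem [Sav07, Theorem 1.1]. It concerns an elliptic equation that is solved by zero and is $C^2$ and uniformly elliptic near zero. It states that every solution with sufficiently small supremum is small in $C^{2,\alpha}$ on an interior ball. We apply it to $v-v_0$, extending the determinant by zero outside the cone of positive matrices.

The function $v$ now solves a linear uniformly elliptic equation with bounded $C^\alpha$ coefficients and right-hand side $-f$. The Schauder estimates give $\|v\|_{C^{2,\alpha}}\le CR_0^{-2}$. Hence, for large $R$ and $\psi\le\tau/2$,
$$g_{u_\tau}=(1+O(R^{-2}))g_\psi.\tag{4.5}$$

**The compact part.** On a fixed large sublevel set of $\psi$, the Aubin–Yau inequality reads
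$$\Delta_{u_\tau}\big(\log\operatorname{tr}_{g_\psi}g_{u_\tau}-A(u_\tau-\psi)\big)\ge\operatorname{tr}_{g_{u_\tau}}g_\psi-C,$$
with $A$ and $C$ independent of $\tau$. The boundary values are controlled by (4.5). The maximum principle and (4.4) then bound $g_{u_\tau}$ above and below.

By the Evans–Krylov and Schauder estimates, a subsequence of $u_\tau$ converges smoothly on compact sets. The limit metric is Ricci-flat and satisfies (4.5). It is complete because $\sqrt\psi$ is proper and has bounded gradient. ∎

**Lemma 4.3.** *We have $\mathrm{AVR}(X,g)=1/4$. The limits at infinity of $(X,g)$ are $\mathbb C^3$ and $\mathbb C\times\mathbb C^2/\mathbb Z_2$.*

*Proof.* Consider a diverging sequence of points. We may assume $|x|\ge|y|\ge|z|$ along it.

If $\phi/r^3\to0$, then balls of fixed radius are $(1+o(1))$-bi-Lipschitz to balls in $\mathbb C\times(Q,g_Q/r)$, by (4.2). The limit is $\mathbb C\times\mathbb C^2/\mathbb Z_2$ when $\phi/r$ stays bounded, and $\mathbb C^3$ when $\phi/r\to\infty$. Otherwise $|y|\asymp R^2$ along a subsequence, and (4.3) gives $\mathbb C^3$.

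By (4.3), the metrics $\lambda^{-2}g$ converge as $\lambda\to\infty$ to the flat metric on compact subsets of the regular part of $\{xyz=w^2\}=\mathbb C^3/\mathbb Z_2^2$. On this cone $R$ is the distance from the tip.

Consider the part of $\{\lambda\le R\le2\lambda\}$ where two of $|x|,|y|,|z|$ are at most $\delta^2\lambda^2$. By (4.2), for large $\lambda$ it has volume $O(\delta^4\lambda^6)$ and lies within distance $O(\delta\lambda)$ of its complement. Summing over dyadic scales gives
$$|\{R\le\lambda\}|=(\tfrac14+o(1))b_6\lambda^6,\qquad\operatorname{dist}(o,\cdot)\le(1+o(1))R.$$
The reverse distance inequality follows from $|\nabla\sqrt\psi|\le1+o(1)$. ∎

### 4.3. The perimeter of small sets

Let $M=X\times\mathbb R^{d-6}$ and $\kappa=d(b_d/2)^{1/d}$. The profile of the cone $\mathbb R^{d-4}\times\mathbb C^2/\mathbb Z_2$ is $\kappa v^{(d-1)/d}$.

**Proposition 4.4.** *There is $\rho>0$ such that every set $E\subset M$ of positive volume, contained in a ball of radius $\rho$, satisfies $\operatorname{Per}(E)>\kappa|E|^{(d-1)/d}$.*

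*Proof.* Let $R_0$ be the value of $R$ at the centre of the ball. Suppose first that $R_0$ is large and $\rho\le1$. By symmetry we may assume $|x|\ge|y|,|z|$ at the centre, so that the ball lies in $U_x\times\mathbb R^{d-6}$. By approximation, it suffices to prove (4.8) below for smooth $E$. Until then we measure with the product of $g_0$ and the Euclidean metric.

**The gain in the fibres.** Put $c_1=4^{4/3}(b_4/2)^{1/3}$. By Proposition 2.1, the function $I_Q(v)^{4/3}-c_1v$ is concave and nonnegative on $(0,\infty)$. It is positive for small $v$, because $Q$ has bounded geometry and its profile is asymptotically Euclidean as $v\to0$. It is therefore at least $c\min(v,1)$ for some $c>0$.

Let $\Pi=(\zeta,\mathrm{id})$ be the projection to $\mathbb R^{d-4}$. Let $m(\xi)$ and $p(\xi)$ be the volume and perimeter of the slice of $E$ in the fibre $\Pi^{-1}(\xi)=(Q,g_Q/r)$.

By the uniform equivalence with a product, each slice lies in a fibre ball of radius $C\rho$, so $m\le C\rho^4$. Volumes in the fibre scale by $r^{-2}$. Consequently, for almost every $\xi$,
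$$p\ge4(\theta b_4)^{1/4}m^{3/4},\qquad\theta=\frac{1+\gamma}2,\qquad\gamma=c\min(1,R_0^{-2}\rho^{-4}),\tag{4.6}$$
where the new constant $c>0$ is independent of $\rho$ and $R_0$.

**Symmetrization.** We adapt the symmetrization used for products in [Ros05]. Let $\omega_0$ be the Kähler form of $g_0$, and put $\lambda=(1+1/(r^3\phi))^{-1/2}\le1$. The form $\Theta=\frac12\omega_0^2\wedge\Pi^*d\xi$ is $\lambda^2$ times the volume form.

Let $e$ be a vector field on $\mathbb R^{d-4}$ and $\tilde e$ its horizontal lift. Since $\iota_{\tilde e}\omega_0$ vanishes on the fibres,
$$\iota_{\tilde e}\Theta=\tfrac12\omega_0^2\wedge\Pi^*(\iota_ed\xi),\qquad d(\iota_{\tilde e}\Theta)=(\operatorname{div}e)\,\Theta.$$
For any function $e_0$ on $\mathbb R^{d-4}$, Stokes' theorem and the coarea formula give
$$\int(m\operatorname{div}e+p\,e_0)\,d\xi=\int_{\partial E}\lambda^2\big(\langle\tilde e,\nu\rangle+e_0|\nu^{\rm vert}|\big).$$
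As $|\tilde e|\le|e|/\lambda$, the right side is at most $\operatorname{Per}(E)$ whenever $|e|^2+e_0^2\le1$. Thus $m$ has bounded variation and
$$\int\sqrt{p^2+|Dm|^2}\le\operatorname{Per}(E).\tag{4.7}$$

Consider the Euclidean set
$$E^*=\{(\xi,\xi')\in\mathbb R^{d-4}\times\mathbb R^4:\ \theta b_4|\xi'|^4<m(\xi)\}.$$
It satisfies $\theta|E^*|=\int m\ge(1-CR_0^{-3})|E|$ and
$$\theta\operatorname{Per}(E^*)\le\int\sqrt{16(\theta b_4)^{1/2}m^{3/2}+|Dm|^2}\le\operatorname{Per}(E).$$
The first inequality is the area formula for smooth $m$, and follows in general by mollification. The second follows from (4.6) and (4.7).

Apply the Euclidean isoperimetric inequality to $E^*$, and return to the Ricci-flat metric using Proposition 4.2. This gives
$$\operatorname{Per}(E)\ge(1-CR_0^{-2})(1+\gamma)^{1/d}\,\kappa|E|^{(d-1)/d}.\tag{4.8}$$
By the formula for $\gamma$, there are $R_1$ and $\rho_1$ such that the factor in front of $\kappa$ exceeds $1$ whenever $R_0\ge R_1$ and $\rho\le\rho_1$.

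**The remaining balls.** If $R_0\le R_1$, the centre lies over a compact subset of $X$. As $\rho\to0$, such balls become uniformly Euclidean. The Euclidean isoperimetric constant is $2^{1/d}\kappa$, so the claim holds after decreasing $\rho$. ∎

## 5. Lines at infinity in hyperkähler manifolds

**Proposition 5.1.** *Let $(M,g,I,J,K)$ be a complete hyperkähler manifold with Euclidean volume growth. If some asymptotic cone of $M$ contains a line, then $M$ splits off a line.*

*Proof.* Choose $r_i\to\infty$ such that $(M,r_i^{-2}g,o)$ converges to a cone containing a line. We work in the rescaled metrics and suppress the index $i$.

The almost splitting and almost cone theorems of [CC96] provide functions $u$ and $h$ on $B_2(o)$. The function $u$ is harmonic, $|\nabla u|+|\nabla h|\le C$, and
$$\frac1{|B_2|}\int_{B_2}\Big(\big||\nabla u|^2-1\big|+|\nabla^2u|^2+|\nabla^2h-g|^2\Big)\to0.$$

Fix $A\in\{I,J,K\}$ and put $\alpha_A=du\circ A$. This form is divergence-free, and $\nabla^*\nabla\alpha_A=0$ because $\mathrm{Ric}=0$ and $A$ is parallel. As in [CCT02, §9], set $v=\alpha_A(\nabla h)$. Then
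$$|dv-\alpha_A|\le C\big(|\nabla^2u|+|\nabla^2h-g|\big),$$
which tends to zero in mean square.

Let $v'$ be harmonic with $v'-v\in H_0^1(B_2)$. Since $\alpha_A$ is divergence-free, $\|d(v-v')\|_{L^2}\le\|dv-\alpha_A\|_{L^2}$. So $\beta_A=\alpha_A-dv'$ also tends to zero in mean square. It satisfies
$$\Delta|\beta_A|^2=2|\nabla\beta_A|^2,$$
where $\Delta$ is now the Laplace–Beltrami operator. The mean value inequality gives $\sup_{B_1}|\beta_A|\to0$.

Regard $\mathcal H=\nabla^2u$ as an endomorphism. Up to sign, $d\beta_A=d\alpha_A$ is the two-form associated with $\mathcal HA+A\mathcal H$. An endomorphism that anticommutes with $I$ and $J$ commutes with $K=IJ$. If it also anticommutes with $K$, it vanishes. By linear algebra, therefore,
$$|\nabla^2u|^2\le C\sum_A|d\beta_A|^2\le C'\sum_A|\nabla\beta_A|^2.$$

By Bochner's formula, $|\nabla u|^2$ is subharmonic, whereas $w=|\nabla u|^2-C'\sum_A|\beta_A|^2$ is superharmonic. Thus $(|\nabla u|^2-1)_+$ and $(1-w)_+$ are both subharmonic, and their averages on $B_1$ tend to zero. The mean value inequality now gives $|\nabla u|\to1$ *uniformly* on $B_{1/2}$.

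In the original metric, the harmonic functions $r_i(u-u(o))$ subconverge to a harmonic function on $M$ whose gradient has length one. By Bochner's formula its Hessian vanishes, so $M$ splits. ∎

## 6. Proof of the main results

*Proof of Theorem 1.1.* Take $M=M_S\times\mathbb R^{d-4}$. Lemma 3.1 gives property (1) and shows that $M$ is not flat.

The same lemma gives $|B_r(o)|\ge c_d4^{-i}r^d$ for $r\le\sqrt{L_i}$. Choose each $L_{i-1}$ so large that $a(r)\le c_d4^{-i}$ for all $r\ge\sqrt{L_{i-1}}$. This gives property (2).

Take the products of the embeddings in Proposition 3.2 with the dilations of $\mathbb R^{d-4}$ by $\sqrt{\mu_i}$. These maps satisfy the hypothesis of Lemma 2.3, which gives property (3). ∎

*Proof of Theorem 1.2.* Take $M=X\times\mathbb R^{d-6}$. By Lemma 4.3, $\mathrm{AVR}(M)=1/4$, so $M$ is not flat. Every limit at infinity is $M$ itself, $\mathbb R^d$, or $\mathbb R^{d-4}\times\mathbb C^2/\mathbb Z_2$, and the last one occurs.

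The remaining argument follows [AG24, §2.3]. By Proposition 2.1(b),(c), the function
$$\mathcal I(v)=I_M(v)\,v^{-(d-1)/d}$$
is continuous, nonincreasing and at most $\kappa$. Its limit at infinity is less than $\kappa$.

An isoperimetric set of small volume would have small diameter by Proposition 2.1(c). Proposition 4.4 would then contradict $\mathcal I\le\kappa$. So for small $v$ the infimum is attained in one of the two cones, and $\mathcal I(v)=\kappa$. Hence
$$v_0=\sup\{v:\mathcal I(v)=\kappa\}$$
is positive and finite.

If $v>v_0$, the infimum cannot be attained in either cone, so it is attained in $M$.

If $v<v_0$, then $I_M(s)=\kappa s^{(d-1)/d}$ for $s$ near $v$. By (2.1), an isoperimetric set $E$ of volume $v$ would satisfy
$$H=I_M'(v)=\frac{d-1}{d}\,\frac{\operatorname{Per}(E)}v,$$
contrary to Lemma 2.2. Rescaling the metric so that $v_0=1$ completes the proof. ∎

*Proof of Theorem 1.3.* Euclidean volume growth and $\mathrm{Ric}\ge0$ imply that $\pi_1(M)$ is finite. So every parallel one-form is exact, and $M=\mathbb R^k\times N$, where $N$ has no nonzero parallel one-form.

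The space of parallel one-forms on $M$ is invariant under $I$, $J$ and $K$. Hence $N$ is either a point or a hyperkähler manifold with Euclidean volume growth that does not split. By Proposition 5.1, no asymptotic cone of $N$ contains a line. The conclusion follows from Proposition 2.1(d). ∎
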